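\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}{Definition}

\title{Bounding Common Subsequences of Permutations\\ with One Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beame, Blais, and Huynh-Ngoc (2009) proved that for $3\le k\le n^{1/2}$ there are $k$ permutations of $[n]$, no two of which share a subsequence longer than $32(kn)^{1/3}$. Bukh and Zhou later sharpened the bound.

We give a one-paragraph analysis that yields the theorem in its whole range, with $6$ in place of $32$. For each pair of permutations we write down an integer function that increases along every common subsequence, is divisible by a prime $p$, and lies in $[0,3p^2)$. For fixed $k$, the same idea works with no primes at all: sorting $[n]$ by $k$ suitable modular multiplications gives the bound $(4n)^{1/3}+O_k(1)$.
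\end{abstract}

\section{Introduction}

We regard a permutation of $[n]=\{1,\ldots,n\}$ as a list in which each of these $n$ symbols occurs once. A \emph{common subsequence} of two permutations is a sequence of symbols that appear in that order in both lists. This note is about large families in which every pair has only short common subsequences.

\begin{defn}
For $2\le k\le n!$, let $f_k(n)$ be the largest $m$ such that among any $k$ distinct permutations of $[n]$, some two have a common subsequence of length $m$.
\end{defn}

To prove $f_k(n)\le L$, it is enough to list $k$ permutations whose pairwise common subsequences have length at most $L$. We need not check that they are distinct: if two coincide, then $f_k(n)\le n\le L$ anyway.

Beame and Huynh-Ngoc~\cite{BH08} proved that
\begin{equation}
\label{eqn:lower}
f_k(n)\ge n^{1/3}\qquad\text{for } k\ge3 .
\end{equation}
(Their argument is recalled in the Appendix.) The main theorem of Beame, Blais, and Huynh-Ngoc~\cite{BBH09} shows that the exponent $1/3$ is correct:
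\begin{equation}
\label{eqn:bbh}
f_k(n)\le 32(kn)^{1/3}\qquad\text{for } 3\le k\le n^{1/2}.
\end{equation}
Bukh and Zhou~\cite{BZ16} modified the construction and obtained, in the same range,
\begin{equation}
\label{eqn:bz}
f_k(n)\le (4+o(1))\max\{k,n^{1/3}\}.
\end{equation}
Theirs is the simplest earlier route to (\ref{eqn:bbh}) that we know of. Our aim is a simpler one.

\subsection{Our results}

We prove two bounds, independently of each other but by the same count: a strictly increasing sequence of multiples of $N$ in $[0,LN)$ has at most $L$ terms.

The first bound is meant for fixed $k$. Each permutation in its proof is given by a single modular multiplication.

\begin{theorem}
\label{thm:fixed}
For $3\le k\le n!$,
$
f_k(n)\le (4n)^{1/3}+4(k-1)!\,.
$
\end{theorem}

This already shows that $f_k(n)=\Theta(n^{1/3})$ for each fixed $k\ge3$, but it does not give (\ref{eqn:bbh}) when $k$ grows quickly with $n$. Our main result contains (\ref{eqn:bbh}) in full. Its proof, in Section~\ref{sec:main}, uses no outside fact other than Bertrand's Postulate.

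\begin{theorem}
\label{thm:main}
For $3\le k\le n^{1/2}$,
$
f_k(n)\le 6\max\{k,n^{1/3}\}\le 6(kn)^{1/3}.
$
\end{theorem}

Bukh and Zhou left open whether the constant $4$ in (\ref{eqn:bz}) is sharp. It is not. The proof of Theorem~\ref{thm:main} lowers it to $3$ throughout the range, and Theorem~\ref{thm:fixed} lowers it to $4^{1/3}<1.59$ for fixed $k$.

\subsection{Motivation and other related work}

\paragraph{Earlier proofs.}
In~\cite{BBH09} the symbols are the points of a box with unequal sides, sorted by a quadratic in the index of the permutation, taken modulo a prime $p$, and then by two further keys. Given two permutations, the symbols are grouped into cells according to their two leading keys, and a common subsequence is shown to visit at most $2p-1$ cells. A second argument works inside a cell: the dimensions of the box turn a congruence into an equation, and a comparison of signs shows that the cell contributes only one symbol. Bukh and Zhou~\cite{BZ16} reduce all the keys modulo $p$, which removes the box. Their analysis, which we describe from memory, keeps both stages. It counts the cells visited, and then shows that each contributes at most two symbols.

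The permutations in Section~\ref{sec:main} are not new. Up to constant factors in the formulas and the treatment of ties, they are those of~\cite{BBH09} in the fully modular form of~\cite{BZ16}, and the identity (\ref{eqn:trapezoid}) below is implicit in~\cite{BBH09}. Our contribution is the function $\Phi$ in (\ref{eqn:phi}), whose divisibility by $p$ does the work of both stages at once. There are no cells to count and no cases to examine inside them.

\paragraph{Modular multiplication.}
Boyd and Steele~\cite{BS79} studied monotone subsequences of the sequence $\alpha x\bmod 1$. Liechty and Petersen~\cite{LP} extended their results by analyzing monotone subsets of planar lattices. Section~\ref{sec:fixed} shares this point of view, since it amounts to covering a lattice with a few descending lines. As far as we know, the choice of $k$ multipliers for which all pairs admit such a cover is new.

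\paragraph{Streams and twins.}
The function $f_k$ arose in the study of read/write stream algorithms~\cite{BH08}. Bukh and Zhou~\cite{BZ16} related it to the problem of finding two disjoint equal subsequences in a word. They also proved a lower bound of the form $(7/4-8/k)^{1/6}n^{1/3}-2$. For large fixed $k$ and $n\to\infty$, the ratio $f_k(n)/n^{1/3}$ therefore eventually lies between $1.09$ and $1.59$.

\section{Proof of Theorem~\ref{thm:fixed}}
\label{sec:fixed}

Throughout the paper, $a\bmod N$ denotes the remainder in $\{0,\ldots,N-1\}$. We look for multipliers such that any two of them have a combination with small positive coefficients that vanishes modulo $N$.

\newtheorem*{fixedthm}{Theorem~\ref{thm:fixed}}
\begin{fixedthm}[Restated]
For $3\le k\le n!$,
$$
f_k(n)\le (4n)^{1/3}+4(k-1)!\,.
$$
\end{fixedthm}

\begin{proof}
Put $r=(k-1)!$. Let $q$ be the least integer greater than $(n/2)^{1/3}$ with $q\equiv1\pmod{2r}$, and put $N=2q^3>n$. Since $q>1$, we have $q>2r$. For each of the $k$ odd numbers $i\in\{1,3,\ldots,2k-1\}$, let
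$$
c_i=2r^2+2irq+i^2q^2 .
$$
This number is odd and coprime to $q$, so the remainders $c_ix\bmod N$ for $x\in[n]$ are distinct. Let $\pi_i$ list $[n]$ in increasing order of $c_ix\bmod N$.

Fix $i\ne j$. Then $e=2r/(i-j)$ is an integer with $|e|\le r<q$. We have $e(c_i-c_j)=4r^2q+2(i+j)rq^2$, and hence
$$
(q-e)c_i+(q+e)c_j=q(c_i+c_j)-e(c_i-c_j)=(i^2+j^2)q^3 .
$$
The right side is divisible by $N$, because $i$ and $j$ are odd. Therefore
$$
(q-e)(c_ix\bmod N)+(q+e)(c_jx\bmod N)
$$
is a multiple of $N$ in $[0,2qN)$ for every $x$. It increases strictly along any common subsequence of $\pi_i$ and $\pi_j$, so such a subsequence has at most $2q\le 2(n/2)^{1/3}+4r=(4n)^{1/3}+4r$ terms.
\end{proof}

\section{Main result}
\label{sec:main}

\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\begin{mainthm}[Restated]
For $3\le k\le n^{1/2}$,
$$
f_k(n)\le 6\max\{k,n^{1/3}\}\le 6(kn)^{1/3}.
$$
\end{mainthm}

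Let $p$ be a prime with $p\ge k$ and $p^3\ge n$, and label the $n$ symbols by distinct triples $(x,y,z)\in\{0,\ldots,p-1\}^3$. For $i\in[k]$, give each symbol the two keys
$$
a_i=(i^2x+2iy+z)\bmod p,\qquad b_i=(ix+y)\bmod p .
$$
Let $\pi_i$ list the symbols in lexicographic order of $(a_i,b_i)$, with ties broken arbitrarily. Since $(j^2-i^2)x+2(j-i)y=(j-i)(ix+y+jx+y)$, the keys of every symbol satisfy
\begin{equation}
\label{eqn:trapezoid}
a_j-a_i\equiv(j-i)(b_i+b_j)\pmod p .
\end{equation}

\begin{lemma}
\label{lem:lcs}
For $i\ne j$, every common subsequence of $\pi_i$ and $\pi_j$ has length at most $3p$.
\end{lemma}

\begin{proof}
As $0<|j-i|<p$, there is an integer $u\in[p,2p]$ with $u(j-i)\equiv1\pmod p$. Put $v=3p-u$, and assign to each symbol the integer
\begin{equation}
\label{eqn:phi}
\Phi=(ua_i+b_i)+(va_j+b_j).
\end{equation}
By (\ref{eqn:trapezoid}), $\Phi\equiv u(a_i-a_j)+b_i+b_j\equiv0\pmod p$. Also $0\le\Phi\le(3p+2)(p-1)<3p^2$. So $\Phi$ takes at most $3p$ values, and it suffices to show that it increases strictly along a common subsequence. Since $u,v\ge p$ and $0\le b_i,b_j<p$, the first bracket in (\ref{eqn:phi}) determines $(a_i,b_i)$ and never decreases along $\pi_i$, while the second determines $(a_j,b_j)$ and never decreases along $\pi_j$. Two different symbols cannot agree in both brackets, because $b_j-b_i\equiv(j-i)x\pmod p$ determines $x$, then $b_i$ determines $y$, and $a_i$ determines $z$. Hence $\Phi$ increases at every step.
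\end{proof}

Let $M=\max\{k,n^{1/3}\}$. By Bertrand's Postulate there is a prime $p$ with $\lfloor M\rfloor<p\le2\lfloor M\rfloor$, and so $M<p\le 2M$. Lemma~\ref{lem:lcs} gives $f_k(n)\le3p\le6M$. Finally, $k^2\le n$ implies $M\le(kn)^{1/3}$. This completes the proof of Theorem~\ref{thm:main}.

\medskip
\noindent\emph{Remark.} By the Prime Number Theorem one may take $p=(1+o(1))M$, which gives (\ref{eqn:bz}) with $3$ in place of $4$.

\begin{thebibliography}{9}

\bibitem{BBH09}
P.~Beame, E.~Blais, and D.-T.~Huynh-Ngoc.
\newblock Longest common subsequences in sets of permutations.
\newblock arXiv:0904.1615, 2009.

\bibitem{BH08}
P.~Beame and D.-T.~Huynh-Ngoc.
\newblock On the value of multiple read/write streams for approximating frequency moments.
\newblock In \emph{Proceedings of the 49th IEEE Symposium on Foundations of Computer Science}, 2008.

\bibitem{BS79}
D.~W.~Boyd and J.~M.~Steele.
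\newblock Monotone subsequences in the sequence of fractional parts of multiples of an irrational.
\newblock \emph{J. Reine Angew. Math.}, 306:49--59, 1979.

\bibitem{BZ16}
B.~Bukh and L.~Zhou.
\newblock Twins in words and long common subsequences in permutations.
\newblock \emph{Israel J. Math.}, 213:183--209, 2016. arXiv:1307.0088.

\bibitem{LP}
K.~Liechty and T.~K.~Petersen.
\newblock Monotone subsets in lattices and the Schensted shape of a S\'os permutation.
\newblock arXiv:2107.11515, 2021.

\bibitem{Sei59}
A.~Seidenberg.
\newblock A simple proof of a theorem of Erd\H{o}s and Szekeres.
\newblock \emph{J. London Math. Soc.}, 34:352, 1959.

\end{thebibliography}

\appendix

\section{Lower bound on $f_k(n)$}

The bound (\ref{eqn:lower}) is not used in either proof above. We recall its proof from~\cite{BH08,BBH09}, which adapts an argument of Seidenberg~\cite{Sei59}.

\begin{proposition}
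For $3\le k\le n!$, $f_k(n)\ge n^{1/3}$.
\end{proposition}

\begin{proof}
Take three permutations whose pairwise common subsequences have length at most $m$. Give each symbol a vector in $[m]^3$ that records, for each pair of these permutations, the greatest length of a common subsequence starting at that symbol. Any two symbols are ordered alike by some pair, and in that pair's coordinate the earlier symbol has the larger entry. The $n$ vectors are therefore distinct, so $n\le m^3$.
\end{proof}

\end{document}
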